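\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Clc}{\mathbf{C}^{\mathrm{lc}}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The best constant in Rosenthal's inequality\\ for log-concave random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chasapis, Eskenazis and Tkocz asked for the sharp Rosenthal inequality for sums of independent symmetric log-concave random variables. We find the best constant for $2<p\le 4$, where the extremal sum is a two-sided exponential plus a Gaussian, and for all sufficiently large $p$, where it is a finite sum of i.i.d.\ truncated exponentials. The constant is asymptotic to $(\sqrt2\,p/(3e))^{2/3}$, in contrast with the order $p/\log p$ for general symmetric summands.
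\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$ and write $\|X\|_p=(\E|X|^p)^{1/p}$. Rosenthal \cite{R} proved that there is a constant $C_p$ such that all independent symmetric random variables $X_1,\dots,X_n$ in $L_p$ satisfy
\begin{equation}\label{eq:ros}
\Big\|\sum_{j=1}^n X_j\Big\|_p\le C_p\max\Big\{\Big(\sum_{j=1}^n\|X_j\|_2^2\Big)^{1/2},\Big(\sum_{j=1}^n\|X_j\|_p^p\Big)^{1/p}\Big\}.
\end{equation}
Johnson, Schechtman and Zinn \cite{JSZ} showed that the least such constant has order $p/\log p$. Its value was found by Utev \cite{U} for $p\ge4$, and by Ibragimov and Sharakhmetov \cite{ISh} and Figiel, Hitczenko, Johnson, Schechtman and Zinn \cite{FHJSZ} for $2<p<4$. For exact bounds without symmetry, see Pinelis \cite{P15}. Chasapis, Eskenazis and Tkocz \cite{CET} found the best constants for scale mixtures of a given symmetric law, and in particular for symmetric unimodal summands.

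Each of these classes is closed under adding an atom at the origin. The extremal sums are built from many summands which are rarely nonzero, and for large $p$ they are compound Poisson. This mechanism is not available for \emph{log-concave} random variables, those with a density $e^{-\phi}$ where $\phi\colon\R\to(-\infty,\infty]$ is convex. For symmetric log-concave summands and $p>4$, the extremisers were identified in \cite{CET} when every $\|X_j\|_2$ and every $\|X_j\|_p$ is prescribed. The sharp form of \eqref{eq:ros} requires a further optimisation over these $2n$ numbers and over $n$, and it was posed as an open problem in \cite[Section 5.2]{CET}.

We solve this problem for $2<p\le4$, and we determine the best constant for all sufficiently large $p$. The extremisers in the two ranges are of different kinds and neither is Poissonian. The best constant grows like $p^{2/3}$. For the remaining bounded range of exponents we prove that the extremal problem is finite-dimensional, but we do not identify its maximiser.

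\section{Results}

We count the zero random variable as log-concave. Distinct summands in one expression are always independent. Throughout, $Z$ is a standard Gaussian, $\cE$ is an exponential random variable of mean $1$, and $L$ is a two-sided exponential random variable of variance $1$. Thus $L$ has the law of $\sqrt{\cE}Z$ and
\[
\E|L|^p=2^{-p/2}\Gamma(p+1)=\Gamma(1+p/2)\,\E|Z|^p .
\]
Given $A,B>0$, call a tuple $(X_1,\dots,X_n)$ of independent symmetric log-concave random variables \emph{admissible} if $\sum_j\E X_j^2\le A^2$ and $\sum_j\E|X_j|^p\le B^p$. Put
\[
\bR_p(A,B)=\sup\Big\{\E\Big|\sum_{j=1}^nX_j\Big|^p:\ n\ge1,\ (X_1,\dots,X_n)\text{ admissible}\Big\}.
\]
By homogeneity, the best constant in \eqref{eq:ros} for symmetric log-concave summands is $\Clc_p=\bR_p(1,1)^{1/p}$.

\subsection{Exponents up to four}

\begin{theorem}\label{thm:small}
Let $2<p\le4$, $A,B>0$ and $c=\min\{A,B/\|L\|_p\}$. Then
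\[
\bR_p(A,B)=\E\big|cL+\sqrt{A^2-c^2}\,Z\big|^p .
\]
\end{theorem}

\begin{corollary}
For $2<p\le4$ and $w=2\,\Gamma(p+1)^{-2/p}$, we have
\[
(\Clc_p)^p=\E|Z|^p\int_0^\infty(1-w+wx)^{p/2}e^{-x}\dd x .
\]
In particular, $\Clc_4=(7/2)^{1/4}$.
\end{corollary}

\begin{proof}
For $A=B=1$ we have $c^2=w$, and $cL+\sqrt{1-c^2}Z$ has the law of $\sqrt{1-w+w\cE}\,Z$.
\end{proof}

\subsection{Exponents above four}

Let $Y_{\alpha,\gamma}$ be a random variable with density
\[
\frac{\gamma}{2(1-e^{-\alpha\gamma})}e^{-\gamma|x|}\1_{\{|x|\le\alpha\}}.
\]
We call it a \emph{truncated exponential}, allowing the limiting cases $\gamma=0$ and $\alpha=\infty$. By \cite[Lemma 5]{CET}, positive numbers $v,m$ are the second and $p$-th moments of a symmetric log-concave law if and only if
\begin{equation}\label{eq:feas}
\sqrt3\,(p+1)^{-1/p}\le m^{1/p}v^{-1/2}\le\|L\|_p ,
\end{equation}
and in that case exactly one truncated exponential law has these moments. We write $Y[v,m]$ for a random variable with this law.

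For $p>4$ no passage to a Gaussian or Poisson limit is needed.

\begin{theorem}\label{thm:attained}
For all $p>4$ and $A,B>0$, the supremum $\bR_p(A,B)$ is attained by a finite tuple of truncated exponentials.
\end{theorem}

Our main result for large $p$ identifies such a tuple.

\begin{theorem}\label{thm:large}
There is a universal constant $K$ such that whenever $K/p\le A/B\le\sqrt p/K$,
\begin{equation}\label{eq:iid}
\bR_p(A,B)=\max_n\ \E\Big|\sum_{j=1}^nY_j\Big[\frac{A^2}n,\frac{B^p}n\Big]\Big|^p ,
\end{equation}
where the summands are i.i.d.\ and $n$ runs over the finitely many integers for which $(A^2/n,B^p/n)$ satisfies \eqref{eq:feas}. Moreover, as $pA/B\to\infty$ and $A/(B\sqrt p)\to0$,
\begin{equation}\label{eq:asymp}
\bR_p(A,B)^{1/p}=(1+o(1))\Big(\frac{\sqrt2\,pA}{3e}\Big)^{2/3}B^{1/3},
\end{equation}
and the maximum in \eqref{eq:iid} is attained at $n=(1+o(1))\big(\sqrt2\,pA/(3B)\big)^{2/3}$.
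\end{theorem}

Taking $A=B=1$ gives the best constant.

\begin{corollary}\label{cor:large}
There is $p_0$ such that for all $p\ge p_0$,
\[
\Clc_p=\max_n\Big\|\sum_{j=1}^nY_j\big[\tfrac1n,\tfrac1n\big]\Big\|_p .
\]
As $p\to\infty$, we have $p^{-2/3}\Clc_p\to(\sqrt2/(3e))^{2/3}\approx0.311$.
\end{corollary}

\subsection{The growth rate}

The following bound holds with no restriction on the parameters. It comes from separating the largest summands and approximating the others by a Gaussian, as in the work of Gluskin and Kwapie\'n \cite{GK} and Lata\l a \cite{L}. The order $p^{2/3}$ alone can also be extracted from their estimates.

\begin{theorem}\label{thm:explicit}
For all $p>2$ and $A,B>0$, we have $\bR_p(A,B)^{1/p}\le\|Z\|_pA+\frac32(pA)^{2/3}B^{1/3}$.
\end{theorem}

This explains the range in Theorem \ref{thm:large}. When $A/B\ge\sqrt p/K$, Gaussian sums are extremal for the $p$-norm up to a universal factor. When $A/B\le K/p$, the same is true of a single two-sided exponential, by \eqref{eq:feas} applied to the sum.

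Dropping symmetry and passing to any dimension costs asymptotically a factor of $2^{1/3}$. Below, a log-concave random vector may be supported on a subspace, and $\|X\|_p$ is computed with the Euclidean norm.

\begin{theorem}\label{thm:vectors}
The best constant in \eqref{eq:ros} for independent centred log-concave random vectors in $\R^d$ is $(1+o(1))(2p/(3e))^{2/3}$ as $p\to\infty$, uniformly in $d\ge1$.
\end{theorem}

\section{Proof of Theorems \ref{thm:small} and \ref{thm:explicit}}

We shall use Pr\'ekopa's theorem \cite{Pr}: marginals of log-concave functions are log-concave, and hence so are their convolutions. Our first lemma is the classical single crossing argument, see \cite{BMP}.

\begin{lemma}\label{lm:cross}
Let $X$ be symmetric and log-concave, $q>0$ and $c=\|X\|_q/\|L\|_q$. Let $h$ be an even $C^1$ function such that $h'$ has polynomial growth and $h'(x)/x^{q-1}$ is nondecreasing on $(0,\infty)$. Then $\E h(X)\le\E h(cL)$.
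\end{lemma}

\begin{proof}
Assume $X\ne0$ and put $D(x)=\p{|X|>x}-\p{c|L|>x}$, so that $\int_0^\infty x^{q-1}D(x)\dd x=0$. The logarithm of the first tail is concave, that of the second is linear, and both vanish at $0$. So there is $x_0\in(0,\infty)$ with $D\ge0$ on $(0,x_0)$ and $D\le0$ on $(x_0,\infty)$. Therefore
\[
\E h(X)-\E h(cL)=\int_0^\infty\Big(\frac{h'(x)}{x^{q-1}}-\frac{h'(x_0)}{x_0^{q-1}}\Big)x^{q-1}D(x)\dd x\le0.\qedhere
\]
\end{proof}

Taking powers for $h$, and summing over even powers, we get
\begin{equation}\label{eq:moments}
\frac{\|X\|_p}{\|L\|_p}\le\frac{\|X\|_q}{\|L\|_q}\quad(0<q\le p,\ p>1),\qquad
\E e^{tX}\le\frac1{1-t^2\E X^2/2}\quad(t^2\E X^2<2).
\end{equation}

\begin{lemma}\label{lm:Phi}
Let $W$ be symmetric and log-concave, $p>2$ and $\Phi(x)=\E|x+W|^p$. Then $\Phi''$ is nondecreasing on $[0,\infty)$. If $p\le4$, then $(\Phi'(x)-\Phi''(0)x)/x^{p-1}$ is nondecreasing on $(0,\infty)$.
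\end{lemma}

\begin{proof}
Both properties are clear for $W=0$ and are preserved by scaling and mixing. As in \cite{LO}, we use that a symmetric unimodal law is a mixture of uniform ones. So we may assume that $W=U$ is uniform on $[-1,1]$. With $q=p-2$, we then have $\Phi''(0)=p$ and, for $x\ge0$,
\[
\Phi''(x)=p(p-1)\E|x+U|^q,\qquad \Phi'''(x)=\tfrac12p(p-1)\big(|x+1|^q-|x-1|^q\big)\ge0 .
\]
This is the first assertion.

The second one says that $J(x)=x\Phi''(x)-(p-1)\Phi'(x)+pqx$ is nonnegative for $x\ge0$. Let $\varepsilon$ be a symmetric random sign and $\Delta(x)=\E|x+\varepsilon|^q-\E|x+U|^q$, so $\Delta(0)=q/(q+1)$. From the identity
\[
\tfrac12x\big(|x+1|^q-|x-1|^q\big)=(q+1)\E|x+U|^q-\E|x+\varepsilon|^q
\]
we get
\[
J'(x)=x\Phi'''(x)-q\Phi''(x)+pq=p(p-1)\big(\Delta(0)-\Delta(x)\big).
\]
As $J(0)=0$, it is enough to show that $\Delta(x)\le\Delta(0)$.

Suppose $q\le1$. For $x\ge1$, concavity gives $\Delta(x)\le0$. For $0\le x\le1$, it gives $\E|x+\varepsilon|^q\le1$, while $\E|x+U|^q\ge\E|U|^q$ by the first assertion. Now suppose $1<q\le2$. Integrating by parts twice,
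\[
\Delta(x)=\frac{q(q-1)}4\int_{-1}^1(1-y^2)|x+y|^{q-2}\dd y .
\]
This is a convolution of two even nonnegative functions which are nonincreasing on $(0,\infty)$, so it is largest at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For $0<c'<c$ and large $n$, the tuple consisting of $c'L$ and $n$ Gaussians of variance $(A^2-c'^2)/n$ is admissible. Letting $c'\to c$ gives the lower bound. For the upper bound, fix an admissible tuple with sum $S$.

\smallskip\noindent\emph{Step I: splitting off a Gaussian.} Put $c_j=\|X_j\|_p/\|L\|_p$ and $\sigma_j^2=\E X_j^2-c_j^2$, which is nonnegative by \eqref{eq:moments}. For $W,\Phi$ as in Lemma \ref{lm:Phi}, the function $h(x)=\Phi(x)-\frac12\Phi''(0)x^2$ is convex and satisfies the hypothesis of Lemma \ref{lm:cross} with $q=p$. By that lemma and Jensen's inequality,
\[
\E h(X_j)\le\E h(c_jL)\le\E h(c_jL+\sigma_jZ).
\]
The outer variables have equal variances, so $\E|X_j+W|^p\le\E|c_jL+\sigma_jZ+W|^p$. We replace the summands in turn, as in \cite{FHJSZ,CET}. At each stage the sum of the others is symmetric and log-concave. Finally, we add a Gaussian to bring the total variance up to $A^2$.

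Next we write $L_j=\sqrt{\cE_j}Z_j$ and condition on the $\cE_j$, as in \cite{ENT}. With $r=p/2\in(1,2]$ and $w_j=c_j^2$, this gives
\[
\E|S|^p\le\E|Z|^p\,F(w),\qquad F(w)=\E T^r,\qquad T=A^2+\sum_jw_j(\cE_j-1).
\]
Here $\sum_jw_j\le A^2$, so $T\ge0$, and $\sum_jw_j^r\le(B/\|L\|_p)^p$.

\smallskip\noindent\emph{Step II: merging the exponentials.} Let $\cE'$ be a further independent copy of $\cE$. Since $\E[\cE f(\cE)]=\E f(\cE+\cE')$, for $w_j>0$ we have
\begin{equation}\label{eq:dF}
w_j^{1-r}\partial_jF=rw_j^{1-r}\E\big[(\cE_j-1)T^{r-1}\big]=r\,\E\big[(T/w_j+\cE')^{r-1}-(T/w_j)^{r-1}\big].
\end{equation}
Suppose $w_1\ge w_2>0$. By the concavity of $y^{r-1}$, we have $w_1^{1-r}\partial_1F\ge w_2^{1-r}\partial_2F$. Hence $F$ does not decrease when we raise $w_1$ and lower $w_2$ with $w_1^r+w_2^r$ fixed. Along this path $w_1+w_2$ does not increase, so $T$ stays nonnegative and we may continue until $w_2=0$. Repeating this, we arrive at a single weight $(\sum_jw_j^r)^{1/r}\le c^2$. As \eqref{eq:dF} is nonnegative, $F(w)\le F(c^2,0,\dots,0)$, which is the required bound.
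\end{proof}

\begin{remark}
For $A=1$ and a single weight $w\in(0,1]$, we have $T/w=1/w-1+\cE$, so \eqref{eq:dF} shows that $F$ is convex in $w^r$. Thus $F(w)\le1+(\Gamma(1+r)-1)w^r$. Consequently, for $2<p\le4$ and symmetric log-concave summands,
\[
\E\Big|\sum_jX_j\Big|^p\le\E|Z|^p\Big(\sum_j\E X_j^2\Big)^{p/2}+\Big(1-\frac1{\Gamma(1+p/2)}\Big)\sum_j\E|X_j|^p .
\]
Many small Gaussians show that the first constant cannot be lowered, and a single $L$ gives equality.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take an admissible tuple with sum $S$ and variances $v_1\ge v_2\ge\dots$, padded with zeros. Let $k\ge0$ and $r=p/2$. In Lemma \ref{lm:Phi}, the ratio $\Phi'(x)/x$ is nondecreasing. So Lemma \ref{lm:cross} with $q=2$, applied to each summand in turn, gives
\[
\Big\|\sum_{j>k}X_j\Big\|_p\le\Big\|\sum_{j>k}\sqrt{v_j}L_j\Big\|_p=\|Z\|_p\|T\|_r^{1/2},\qquad T=\sum_{j>k}v_j\cE_j .
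\]
If $T\neq0$, the identity $\E[(\cE-1)f(\cE)]=\E[\cE f'(\cE)]$ yields
\[
\E\big[(T-\E T)T^{r-1}\big]=(r-1)\sum_{j>k}v_j^2\,\E\big[\cE_jT^{r-2}\big]\le rv_{k+1}\E T^{r-1}.
\]
Hence $\|T\|_r\le A^2+rv_{k+1}$. Since $v_{k+1}\le A^2/(k+1)$ and $\|Z\|_p^2\le p$, we obtain
\[
\|S\|_p\le kB+\|Z\|_pA+\frac{pA}{\sqrt{2(k+1)}}.
\]
It remains to take $k=\lfloor\frac12(pA/B)^{2/3}\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{thm:attained}}

We need the solution of the problem with individual constraints.

\begin{theorem}[Chasapis, Eskenazis and Tkocz, Theorem 6 in \cite{CET}]\label{thm:CET}
Let $p>4$ and let $X_1,\dots,X_n$ be independent nonzero symmetric log-concave random variables with $\E X_j^2=v_j$ and $\E|X_j|^p=m_j$. Then $\E|\sum_jX_j|^p\le\E|\sum_jY_j[v_j,m_j]|^p$.
\end{theorem}

Log-concavity is preserved by weak limits \cite{B}. So the symmetric log-concave laws of variance at most $A^2$ form a weakly compact set, on which moments of each order are bounded by \eqref{eq:moments}. It follows that $\E|\sum_jX_j|^p$ attains its maximum over admissible tuples of a fixed length $N$. By Theorem \ref{thm:CET}, for $p>4$ it does so at a tuple whose nonzero entries are truncated exponentials. We call such a tuple an \emph{$N$-maximiser}. The maxima increase to $\bR_p(A,B)$ as $N\to\infty$.

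\begin{proof}[Proof of Theorem \ref{thm:attained}]
In this proof $c,C,\delta>0$ depend on $p,A,B$ but not on $N$. We show that for small $\delta$, an $N$-maximiser has at most one nonzero entry of variance at most $\delta$. It then has at most $A^2/\delta+1$ nonzero entries, so the maxima are eventually constant in $N$.

Suppose to the contrary that $X_1,X_2$ have variances $0<v_2\le v_1\le\delta$. Let $S$ be the sum of the tuple, $W=S-X_1-X_2$ and $\Phi(x)=\E|x+W|^p$. Comparison with a single multiple of $L$ gives $\|S\|_p\ge\min\{A,B\}$. So for small $\delta$ we have $c\le\|W\|_{p-4}\le\|W\|_p\le C$, by \eqref{eq:moments}. With $\beta=\min\{1,p-4\}$, we also have $|\Phi^{(4)}(x)-\Phi^{(4)}(0)|\le C(|x|^\beta+|x|^{p-4})$. Therefore
\[
\Phi(x)=\Phi(0)+\tfrac12\Phi''(0)x^2+\omega x^4+\Psi(x),
\]
where $\omega\ge c$ and $|\Psi^{(i)}(x)|\le C(|x|^{4+\beta-i}+|x|^{p-i})$ for $i=0,1,2$.

Replace $(X_1,X_2)$ by a symmetric log-concave pair $(X_1',X_2')$ with the same total variance, raising the sum of the $p$-th moments by at most $\eta\ge0$. The new tuple becomes admissible after multiplication by $(1+\eta/B^p)^{-1/p}$, so maximality gives
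\begin{equation}\label{eq:swap}
\E\Phi(X_1'+X_2')\le\E\Phi(X_1+X_2)+C\eta .
\end{equation}
Put $k_j=\E X_j^4/v_j^2-3\le3$, so that $\E(X_1+X_2)^4=3(v_1+v_2)^2+k_1v_1^2+k_2v_2^2$. For the pair $(\sqrt{v_1}L,X_2)$, inequality \eqref{eq:swap} gives $\omega(3-k_1)v_1^2\le Cv_1^{2+\beta/2}$. Hence $k_1\ge2$ if $\delta$ is small.

Now take the pair $(\lambda X_1,0)$ with $\lambda^2=1+v_2/v_1$. The fourth moment increases by
\[
k_1(2v_1v_2+v_2^2)-k_2v_2^2\ge3v_1v_2 .
\]
On the other hand, each of
\[
\eta=(\lambda^p-1)\E|X_1|^p,\qquad|\E\Psi(\lambda X_1)-\E\Psi(X_1)|,\qquad|\E\Psi(X_1+X_2)-\E\Psi(X_1)|
\]
is at most $Cv_2v_1^{1+\beta/2}$. For the last two we use the bounds on $\Psi'$ and $\Psi''$ respectively, together with $\E X_2=0$ and \eqref{eq:moments}. Thus \eqref{eq:swap} gives $3\omega\le Cv_1^{\beta/2}$, which is false for small $\delta$.
\end{proof}

\section{Proof of Theorems \ref{thm:large} and \ref{thm:vectors}}

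We first prove \eqref{eq:asymp}. Next we find a rectangle on which $\log\E|\sum_jX_j|^p$ is strictly concave in the second and $p$-th moments of any two summands. Exchange arguments then force every nonzero entry of a maximiser into this rectangle.

By homogeneity let $B=1$, and set
\[
\nu=\Big(\frac{\sqrt2\,pA}3\Big)^{2/3},\qquad\kappa=\Big(\frac{4p}{3A^2}\Big)^{1/3},\qquad\text{so that}\qquad\nu\kappa=\frac{2p}3,\qquad A^2=\frac{2\nu}{\kappa^2}.
\]
If no $K$ worked in Theorem \ref{thm:large}, there would be a sequence of counterexamples $(p,A)$ with $\nu\to\infty$ and $\kappa\to\infty$. So we fix any sequence with $\nu,\kappa\to\infty$ and prove the assertions for all sufficiently late terms. The symbols $o(\cdot)$ and $O(\cdot)$ refer to this limit and are uniform in the random variables involved and in their number. The constants $c,C>0$ are now universal. Note that $\kappa=o(p)$ and $\nu=o(p)$.

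Alongside the moments $v=\E X^2$ and $m=\E|X|^p$ of a nonzero summand, we use the coordinates
\[
z=\frac1\kappa\sqrt{\frac2v},\qquad b=m^{1/p}.
\]
A tuple is admissible when $\sum_jz_j^{-2}\le\nu$ and $\sum_jb_j^p\le1$, the sums being over nonzero entries.

\subsection{The asymptotic value}

\begin{lemma}\label{lm:mgf}
Let $s=(\frac32+o(1))\kappa$. For every nonzero symmetric log-concave $X$ with $b\le1$,
\[
\log\E e^{sX}\le\kappa\Big(b\big(\tfrac32-z\big)_++o\big(\min\{1,z^{-2}\}\big)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $\E e^{tX}\le(1-t^2/(\kappa z)^2)^{-1}$ for $0\le t<\kappa z$. For $z\ge2$ this gives $\log\E e^{sX}=O(z^{-2})$, which suffices.

Let $z\le2$. Fix $\delta\in(0,1)$ and put $t=\min\{s,(1-\delta)\kappa z\}$ and $a=b+\delta\le2$. Then
\[
\E e^{sX}\1_{\{X\le a\}}\le e^{(s-t)a}\,\E e^{tX}\le\delta^{-1}e^{(s-t)a}.
\]
Markov's inequality gives $\p{|X|>a}\le(1+\delta)^{-p}$. The tail is log-concave and $s=o(p)$, so for $x\ge a$,
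\begin{equation}\label{eq:tail}
\p{|X|>x}\le(1+\delta)^{-px/a}\le e^{-2sx}.
\end{equation}
Thus $\E e^{sX}\1_{\{X>a\}}\le2$, and
\[
\log\E e^{sX}\le(s-t)a+\log(3/\delta)\le\kappa\big(b(\tfrac32-z)_++6\delta+o(1)\big).
\]
Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

For a nonzero admissible tuple with sum $S$, let
\[
\theta=\max_j\,b_jz_j^2\big(\tfrac32-z_j\big)_+ .
\]
The function $z^2(\frac32-z)_+$ has maximum $\frac12$ on $(0,\infty)$, attained only at $z=1$, so $\theta\le\frac12$. Take $s=p/\nu=\frac32\kappa$. Lemma \ref{lm:mgf} gives $\log\E e^{sS}\le\kappa\nu(\theta+o(1))$. Since $y_+^p\le(\nu/e)^pe^{sy}$, we obtain, uniformly in $x\in\R$,
\begin{equation}\label{eq:upper}
\|(x+S)_+\|_p\le\nu\exp\Big(\frac x\nu-1+\frac23\theta+o(1)\Big).
\end{equation}
In particular, $\|S\|_p=2^{1/p}\|S_+\|_p\le\nu e^{-2/3+o(1)}$.

For the lower bound, observe that $Y=Y_{1,\kappa}$ satisfies
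\begin{equation}\label{eq:Y}
|Y|\le1,\qquad\E Y^2\le2/\kappa^2,\qquad\p{Y>1-1/\kappa}\ge e^{-\kappa-1}.
\end{equation}
So $n=\lfloor\nu\rfloor$ copies of $n^{-1/p}Y$ form an admissible tuple, and the $p$-norm of their sum is at least
\[
\ell:=n^{1-1/p}(1-1/\kappa)\,e^{-n(\kappa+1)/p}=\nu e^{-2/3+o(1)}.
\]
This proves \eqref{eq:asymp}.

\subsection{Concavity}

Call $W$ \emph{nearly extremal} if it is the sum of an admissible tuple and $\|W\|_p\ge\ell-2$. If $N\ge\nu$, then the sum of an $N$-maximiser with at most two entries removed is nearly extremal.

\begin{lemma}\label{lm:tilt}
Let $W$ be nearly extremal and $u(x)=\E(x+W)_+^p$. Then $u$ is log-concave on $\R$. On $[-4,4]$ it is positive and $u'/u=(\frac32+o(1))\kappa$ uniformly.
\end{lemma}

\begin{proof}
The function $u$ is a convolution of log-concave functions. The function
\[
\varphi(y)=\frac{\|(\nu y+W)_+\|_p}{\|W_+\|_p}
\]
is convex and $O(1)$-Lipschitz, with $\varphi(0)=1$. By \eqref{eq:upper}, $\varphi(y)\le e^{y+o(1)}$. For $|y|\le4/\nu$ we thus have $\varphi(y)=1+o(1)$, and convexity gives, for every fixed $\delta>0$,
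\[
\frac{1-e^{-\delta}}\delta-o(1)\le\varphi'(y)\le\frac{e^\delta-1}\delta+o(1).
\]
Hence $\varphi'(y)=1+o(1)$. Finally, $(u'/u)(x)=\frac p\nu(\varphi'/\varphi)(x/\nu)$.
\end{proof}

If $X$ is symmetric, then $\E|W+X|^p=2\E u(X)$. Log-concavity gives $u(x)\le u(0)e^{sx}$ for all $x$, where $s=u'(0)/u(0)$. So for $W$ nearly extremal and $X$ as in Lemma \ref{lm:mgf},
\begin{equation}\label{eq:delete}
\log\frac{\E|W+X|^p}{\E|W|^p}\le\kappa\Big(b\big(\tfrac32-z\big)_++o\big(\min\{1,z^{-2}\}\big)\Big).
\end{equation}

Consider the following rectangle in the $(v,m)$-plane:
\[
Q=\big\{(v,m):\ \tfrac13\le z\le\tfrac43,\ \tfrac16\le b\le1\big\}.
\]

\begin{lemma}\label{lm:param}
For $(v,m)\in Q$, the variable $Y[v,m]$ exists and has the law of $Y_{\alpha,\gamma}$, where
\[
\log\gamma=\log(\kappa z)+\eta_1(\log(zb)),\qquad\log\alpha=\log b+\eta_2(\log(zb)),
\]
and the functions $\eta_1,\eta_2$ and their first two derivatives are uniformly $o(1)$.
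\end{lemma}

\begin{proof}
Put $t=\alpha\gamma=e^\tau$. The coordinates of $Y_{\alpha,\gamma}$ satisfy $\log(\kappa z)=\log\gamma+\rho_1(\tau)$ and $\log b=\log\alpha+\rho_2(\tau)$, where
\[
\rho_1=-\frac12\log\Big(1-\frac{t+t^2/2}{e^t-1}\Big),\qquad
\rho_2=\frac1p\log\frac t{1-e^{-t}}+\frac1p\log\int_0^1x^pe^{-tx}\dd x .
\]
We claim that $\rho_1,\rho_2$ and their first two derivatives in $\tau$ are $o(1)$ for $\kappa/20\le t\le2\kappa$. Only the last term needs comment. The integral lies between $e^{-t}/(p+1)$ and $1$. The first two $\tau$-derivatives of its logarithm are $-t\E\xi$ and $-t\E\xi+t^2\operatorname{Var}\xi$, where $\xi$ has density proportional to $x^pe^{-tx}$ on $[0,1]$. Since $x^{p/2}e^{-tx}$ increases on $[0,1]$, the variable $\xi$ stochastically dominates one with density proportional to $x^{p/2}$. So $\operatorname{Var}\xi\le\E(1-\xi)^2\le8/p^2$. The claim follows from $t=o(p)$.

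Thus $\tau\mapsto\tau+\rho_1+\rho_2=\log(\kappa zb)$ is $o(1)$-close to the identity in $C^2$ on this range. Its image covers all values with $\frac1{18}\le zb\le\frac43$. Inverting it proves the lemma.
\end{proof}

\begin{lemma}\label{lm:concave}
Let $W$ be nearly extremal and $k\in\{1,2\}$. The function
\[
G=\log\E\Big|W+\sum_{i=1}^kY_i[v_i,m_i]\Big|^p
\]
is strictly concave in $(v_i,m_i)_{i\le k}\in Q^k$. In the coordinates $(z_i,b_i)$, it satisfies $\partial_{z_i}G=-(b_i+o(1))\kappa$ and $\partial_{b_i}G>0$.
\end{lemma}

\begin{proof}
We first differentiate in the parameters $(\alpha_i,\gamma_i)$. Up to an additive constant,
\begin{equation}\label{eq:G}
G=\log I+\sum_i\log\frac{\gamma_i}{1-e^{-\alpha_i\gamma_i}},\qquad I=\int_Pf,\qquad f(x)=u\Big(\sum_ix_i\Big)e^{-\sum_i\gamma_i|x_i|},
\end{equation}
where $P=\prod_i[-\alpha_i,\alpha_i]$. By Lemmas \ref{lm:tilt} and \ref{lm:param}, the partial derivatives of $\log f$ lie in $[\kappa/7,3\kappa]$ almost everywhere on $P$. Also $\kappa\alpha_i\to\infty$. Comparing $f$ with its value at the corner $(\alpha_i)_{i\le k}$, we see that the probability density $\pi=f/I$ on $P$ satisfies
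\[
c\kappa^ke^{-3\kappa\Delta(x)}\le\pi(x)\le C\kappa^ke^{-\kappa\Delta(x)/7},\qquad\Delta(x)=\sum_i(\alpha_i-x_i).
\]
Let $P_i$ be the union of the two faces of $P$ on which $|x_i|=\alpha_i$, with counting measure if $k=1$. Since $0\le\alpha_i-|x_i|\le\Delta(x)$ on $P$, these bounds give
\begin{align*}
\partial_{\gamma_i}\log I&=-\E_\pi|x_i|=-\alpha_i+O(\kappa^{-1}),\\
\partial_{\alpha_i}\log I&=\int_{P_i}\pi\in[c\kappa,C\kappa],\\
\partial_{\gamma_i}\partial_{\gamma_j}\log I&=\operatorname{Cov}_\pi(|x_i|,|x_j|)=O(\kappa^{-2}),\\
\partial_{\alpha_i}\partial_{\gamma_j}\log I&=-\int_{P_i}\big(|x_j|-\E_\pi|x_j|\big)\pi=O(1).
\end{align*}
The function $f(x)\1_P(x)$ is jointly log-concave in $(x,\alpha)$, so $\log I$ is concave in $\alpha$ by Pr\'ekopa's theorem. The explicit sum in \eqref{eq:G} does not affect the four estimates, and its Hessian in $\alpha$ is $o(1)$. Thus $G$ satisfies the same four estimates, and its Hessian in $\alpha$ is at most $o(1)$ times the identity.

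By Lemma \ref{lm:param},
\[
\partial_z\gamma=(1+o(1))\kappa,\qquad\partial_z\alpha=o(1),\qquad\partial_b\gamma=o(\kappa),\qquad\partial_b\alpha=1+o(1).
\]
The assertions on first derivatives follow by the chain rule.

Now let $(v_i,m_i)_{i\le k}$ move along a segment in $Q^k$ with constant nonzero velocity, and denote derivatives along it by dots. For $\zeta_i=\log z_i$ and $\beta_i=\log b_i$, we have $\ddot\zeta_i=2\dot\zeta_i^2$ and $\ddot\beta_i=-p\dot\beta_i^2$. Put $D=\sum_i(\dot\zeta_i^2+p\dot\beta_i^2)>0$ and note that $\dot\beta_i=o(\sqrt D)$. Lemma \ref{lm:param} gives
\[
\frac{\dot\gamma_i}{\gamma_i}=\dot\zeta_i+o(\sqrt D),\quad
\frac{\dot\alpha_i}{\alpha_i}=o(\sqrt D),\quad
\frac{\ddot\gamma_i}{\gamma_i}=3\dot\zeta_i^2+o(D),\quad
\frac{\ddot\alpha_i}{\alpha_i}=-p\dot\beta_i^2+o(D).
\]
The $\gamma\gamma$, $\alpha\gamma$ and $\alpha\alpha$ blocks of the Hessian of $G$ contribute to $\ddot G$ at most $O(D)$, $o(\kappa D)$ and $o(D)$ respectively. Hence
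\[
\ddot G\le\sum_i\big(\ddot\gamma_i\,\partial_{\gamma_i}G+\ddot\alpha_i\,\partial_{\alpha_i}G\big)+o(\kappa D)
\le-\sum_i\alpha_i\big(3\gamma_i\dot\zeta_i^2+c\kappa p\dot\beta_i^2\big)+o(\kappa D).
\]
As $\alpha_i\ge\frac17$ and $\gamma_i\ge\kappa/4$, this is negative.
\end{proof}

\subsection{The maximiser}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $N\ge2\nu+3$ and let $(X_1,\dots,X_N)$ be an $N$-maximiser, with sum $S$. Since $\|S\|_p\ge\ell$, inequality \eqref{eq:upper} forces $\theta\ge\frac12-o(1)$. After relabelling, therefore,
\[
z_1=1+o(1),\qquad b_1=1-o(1).
\]

\smallskip\noindent\emph{Step I: there are no small entries.} Let $j\ne1$ be such that $X_j\ne0$ and $z_j\ge\frac12$. Replace $X_j$ by $0$, and then $X_1$ by $Y[v_1+v_j,m_1]$. The latter has coordinate $z'=(z_1^{-2}+z_j^{-2})^{-1/2}\ge\frac13$, so its moments lie in $Q$. The new tuple is admissible.

By \eqref{eq:delete}, the first replacement lowers $\log\E|S|^p$ by at most $\kappa(b_j(\frac32-z_j)_++o(z_j^{-2}))$. By Lemma \ref{lm:concave} with $k=1$ and $W=S-X_1-X_j$, the second raises it by
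\[
(1+o(1))\kappa(z_1-z')=(1+o(1))\kappa\psi(z_j),\qquad\psi(z)=1-(1+z^{-2})^{-1/2}.
\]
We have $\psi(z)\ge z^{-2}/8$ for $z\ge\frac12$. Maximality therefore implies
\[
b_j\big(\tfrac32-z_j\big)_+\ge(1-o(1))\psi(z_j).
\]
In particular $z_j<\frac32$, and so $\psi(z_j)\ge\psi(\frac32)=1-3/\sqrt{13}>\frac16$. Thus $b_j(\frac32-z_j)\ge\frac16$. Both factors are at most $1$, so $z_j\le\frac43$ and $b_j\ge\frac16$. That is, $(v_j,m_j)\in Q$.

\smallskip\noindent\emph{Step II: there are no large entries.} By Step I, every nonzero entry has $z_j\le\frac43$. Since $\sum_jz_j^{-2}\le\nu$, there are at most $2\nu$ of them, so at least three entries vanish. Suppose that $z_j<\frac12$ for some $j$, that is, $v_j>8/\kappa^2$. Let $W=S-X_j$, with $u$ as in Lemma \ref{lm:tilt}. Replace $X_j$ and three zeros by four copies of $Y_{1,\kappa}$, and multiply the whole tuple by $5^{-1/p}$. By \eqref{eq:Y} the result is admissible, and the $p$-th moment of its sum is at least
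\[
\tfrac25\,u(4-4/\kappa)\,e^{-4\kappa-4}=e^{(2+o(1))\kappa}\,\E|W|^p ,
\]
where we used Lemma \ref{lm:tilt}. But \eqref{eq:delete} gives $\E|S|^p\le e^{(3/2+o(1))\kappa}\,\E|W|^p$, contradicting maximality. Hence every nonzero entry has its moments in $Q$.

\smallskip\noindent\emph{Step III: the nonzero entries have the same law.} Suppose that two of them have $(v_i,m_i)\ne(v_j,m_j)$. Apply Lemma \ref{lm:concave} with $k=2$ and $W=S-X_i-X_j$. The function $G$ is strictly concave and symmetric in the two pairs, so it strictly increases when both pairs are replaced by their average. This preserves admissibility, a contradiction.

So the maximiser consists of zeros and of $n$ copies of $Y[v_1,m_1]$, where $2\le n\le2\nu$. In particular $b_1<1$, and $(v_1,m_1)$ is interior to $Q$. By Lemma \ref{lm:concave}, a small increase of $v_1$ or $m_1$ in one entry increases $\E|S|^p$. Thus both constraints are equalities: $v_1=A^2/n$ and $m_1=1/n$. It follows that $n=\nu z_1^2=(1+o(1))\nu$. As this holds for every $N\ge2\nu+3$, we obtain \eqref{eq:iid}.
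\end{proof}

\subsection{Random vectors}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
We use three known inequalities. For independent centred random vectors in $\R^d$ with sum $S$, and $s>0$, Pinelis and Sakhanenko \cite{PS} (see also \cite{P94}) proved that
\begin{equation}\label{eq:PS}
\E\cosh(s|S|)\le\prod_j\E\big(e^{s|X_j|}-s|X_j|\big).
\end{equation}
For a log-concave random vector $X$, Lov\'asz and Vempala \cite[Lemma 5.17]{LV} proved that
\begin{equation}\label{eq:LV}
\p{|X|>x}\le e^{1-x/\|X\|_2},\qquad x\ge0.
\end{equation}
Finally, if $q=\p{|X|>a}<1$, then Borell's lemma \cite{B} gives $\p{|X|>x}\le(q/(1-q))^{(x/a+1)/2}$ for $x\ge a$.

Take $A=B=1$ and redefine $\nu=(2p/3)^{2/3}$, $\kappa=\sqrt\nu$ and $z=1/(\kappa\|X\|_2)$. We still have $\nu\kappa=2p/3$ and $\sum_jz_j^{-2}\le\nu$. We claim that for $s=\frac32\kappa$, the bound of Lemma \ref{lm:mgf} holds for $\log\E(e^{s|X|}-s|X|)$. For $z\ge2$, \eqref{eq:LV} gives
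\[
\E\big(e^{s|X|}-s|X|\big)-1\le\int_0^\infty s(e^{sx}-1)e^{1-\kappa zx}\dd x=O(z^{-2}).
\]
For $z\le2$, take $\delta,t,a$ as in the proof of that lemma. Then $\E e^{t|X|}\le1+e/\delta$ by \eqref{eq:LV}. The inequalities of Markov and Borell give $\p{|X|>x}\le(1+\delta)^{-px/(4a)}\le e^{-2sx}$ for $x\ge a$, in place of \eqref{eq:tail}. So $\E e^{s|X|}\le(1+e/\delta)e^{(s-t)a}+2$, and the claim follows as before.

By \eqref{eq:PS}, $\log\E\cosh(s|S|)\le\kappa\nu(\frac12+o(1))$. Since $|y|^p\le2(\nu/e)^p\cosh(sy)$, we get $\|S\|_p\le\nu e^{-2/3+o(1)}$, which is the upper bound.

For the lower bound, let $V=|Y_{1,\kappa}|-\E|Y_{1,\kappa}|$. It is centred and log-concave, with $|V|\le1$, $\E V^2\le\kappa^{-2}$ and $\p{V>1-2/\kappa}\ge e^{-\kappa}$. Thus $n=\lfloor\nu\rfloor$ copies of $n^{-1/p}V$, placed on a line in $\R^d$, satisfy both constraints. Their sum has $p$-norm at least $n^{1-1/p}(1-2/\kappa)e^{-n\kappa/p}=\nu e^{-2/3+o(1)}$.
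\end{proof}

\section{Further directions}

\subsection{The threshold $p_0$}

We have not computed a value of $p_0$ in Corollary \ref{cor:large}. Some threshold is necessary, because i.i.d.\ tuples are not extremal for $p=4+\epsilon$ with small $\epsilon>0$.

To see this, let $A=B=1$ and $V=\sum_jv_j$. Since $\E X_j^4\le6v_j^2$, with equality only for multiples of $L$,
\[
\E S^4=3V^2+\sum_j(\E X_j^4-3v_j^2)\le3V^2+\tfrac12\sum_j\E X_j^4 .
\]
For $n$ i.i.d.\ summands we also have $\E S^4\le3+3/n$. So at $p=4$ the only i.i.d.\ maximiser consists of six copies of $L/\sqrt6$. By compactness, i.i.d.\ tuples within $\epsilon^2$ of the i.i.d.\ supremum converge to it as $\epsilon\to0$. For tuples of bounded length converging to this one (padded with zeros),
\[
\sum_j\E|X_j|^p=\sum_j\E X_j^4+(\delta+o(1))\epsilon,\qquad\E|S|^p=\E S^4+(\delta'+o(1))\epsilon,
\]
where $\delta=\Gamma'(5)/\Gamma(5)-\frac12\log12>0$ and $\delta'$ is an absolute constant. Six i.i.d.\ summands therefore give
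\[
\E S^4=\tfrac52V^2+\sum_j\E X_j^4\le\tfrac72-(\delta+o(1))\epsilon .
\]
Six equal two-sided exponentials and a small seventh one, chosen so that both constraints are equalities, give the larger value $\E S^4=\frac72-(\frac\delta2+o(1))\epsilon$.

\subsection{The remaining parameters}

In view of this example and Theorems \ref{thm:attained} and \ref{thm:large}, we conjecture that for all $p>4$ and $A,B>0$, the supremum $\bR_p(A,B)$ is attained by truncated exponentials of which all but at most one have the same law. This would reduce the computation of $\Clc_p$ for $4<p<p_0$ to an optimisation over one integer and two real parameters.

\end{document}
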